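\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\spdim}{spdim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\ord}{ord}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\with}{\,:\,}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

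\title{Stanley depth and the lcm-lattice: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Ichim, Katth\"an and Moyano-Fern\'andez that the Stanley projective dimension of a quotient $I/J$ of monomial ideals cannot increase along a surjective join-preserving map of lcm-lattices.
More precisely, we extend the given map to all monomials by a gcd formula and pull back Stanley decompositions along the adjoint of this extension.
The argument starts from the definitions and uses no other result on the Stanley depth.
It also gives the corresponding inequality for the projective dimension.
Invariance under polarization, on which the original proof depends, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a field and let $J \subsetneq I$ be monomial ideals in $S=\KK[X_1,\dotsc,X_n]$.
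The \emph{Stanley depth} $\sdepth_S I/J$ is the largest number $d$ such that $I/J$ is a finite direct sum of Stanley spaces $u\KK[Z]$ with at least $d$ variables each.
The difference $\spdim_S I/J := n-\sdepth_S I/J$ is the \emph{Stanley projective dimension}.
Stanley \cite{St} conjectured that the Stanley depth is never smaller than the depth.
This was refuted by Duval, Goeckner, Klivans and Martin \cite{DGKM}, but the two invariants do obey many of the same rules.

Much of this similarity is explained by the lcm-lattice.
Gasharov, Peeva and Welker \cite{GPW} showed that this lattice controls the projective dimension of a monomial ideal.
Ichim, Katth\"an and Moyano-Fern\'andez \cite[Theorem 4.5]{IKMlcm} proved the following counterpart.

\begin{thm}[see Theorem \ref{thm:main}]
Let $G$ be a finite set of monomials of $S$ which is closed under least common multiples, and let $H\subset G$.
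Let $\delta$ be an lcm-preserving map from $G$ to the monomials of a polynomial ring $S'$. Then
\[ \spdim_S \gen{G}/\gen{H} \geq \spdim_{S'} \gen{\delta(G)}/\gen{\delta(H)}, \]
provided that both modules are nonzero.
\end{thm}

The proof in \cite{IKMlcm} has four stages.
It passes to squarefree ideals by the polarization theorem, which is the main result of the earlier paper \cite{IKMpol}.
It then encodes these ideals by the lattice labelings of Mapes \cite{M}.
Next, variables are adjoined one at a time until the labelings can be compared. This stage uses the poset maps of \cite{IKMpol}, and through them the interval partitions of Herzog, Vladoiu and Zheng \cite{HVZ}.
Finally, the surplus variables are set to $1$.
Later work such as \cite{K1,K2} quotes the theorem, and we know of no other proof.

Our proof needs none of these stages. For an arbitrary monomial $u$ of $S$ we put
\[ \lambda(u) := \gcd\set{\delta(g) \with g\in G,\ u \mid g}. \]
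A Stanley space $u\KK[Z]$ can be written as $\gen{u}/\gen{uX_j \with X_j\notin Z}$, and we replace it by
\begin{equation}\label{eq:recipe}
\gen{\lambda(u)}/\gen{\lambda(uX_j) \with X_j\notin Z}.
\end{equation}
Applied to a Stanley decomposition of the first module, this rule decomposes the second one, because it amounts to taking preimages under a map (Proposition \ref{prop:adjoint}).
Each piece \eqref{eq:recipe} is cyclic with at most $n-|Z|$ relations, so it splits into Stanley spaces which omit at most $n-|Z|$ variables (Lemma \ref{lem:split}).
These two facts make up the whole proof.

\begin{example}
We apply the rule to the ideals of \cite[Example 1.1]{IKMlcm}, namely
\begin{align*}
I &= \gen{x^3,\ x^2y,\ xy^2,\ y^3} \subset S=\KK[x,y],\\
I' &= \gen{bcd,\ acd,\ ab^2d,\ a^2b^2c} \subset S'=\KK[a,b,c,d].
\end{align*}
Here $H$ consists of the lcms of generators of $I$, and $G=H\cup\set{1}$.
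The map $\delta$ fixes $1$ and matches the generators in the order listed.
Then $\lambda$ sends $x,x^2,x^3$ to $d,cd,bcd$ and $y,y^2,y^3$ to $a,ab^2,a^2b^2c$, and it preserves lcms.
The six Stanley spaces of $S/I$ are replaced as follows:
\begin{align*}
\KK &\rightsquigarrow \KK[b,c], & y\KK &\rightsquigarrow a\KK[a,c]\oplus ab\KK[a,c],\\
x\KK &\rightsquigarrow d\KK[b,d], & xy\KK &\rightsquigarrow ad\KK[a,d]\oplus abd\KK[a,d],\\
x^2\KK &\rightsquigarrow cd\KK[c,d], & y^2\KK &\rightsquigarrow ab^2\KK[b,c]\oplus a^2b^2\KK[a,b].
\end{align*}
The result is a Stanley decomposition of $S'/I'$ in which every space again omits two variables.
\end{example}

Several ingredients have appeared before.
Stanley decompositions were pulled back along maps of monomials by Seyed Fakhari \cite[Theorem 2.1]{SF} and in \cite[Sections 3 and 5]{IKMpol}.
The latter paper treats, among others, the maps preserving both joins and meets and the map $\min\colon\NN^2\to\NN$.
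The adjoint of $\delta$ itself is used in \cite[Lemma 4.1]{IKMlcm}.
The extension of $\delta$ is an instance of the classical fact that finite distributive lattices are injective semilattices, see Bruns and Lakser \cite{BL} and Horn and Kimura \cite{HK}.
Lemma \ref{lem:split} is essentially a bound of Cimpoea\c{s} \cite[Proposition 1.2]{Ci}.
Our contribution is to extend $\delta$ \emph{before} taking the adjoint, which reduces the theorem to that elementary bound.
We prove everything that we use from this list.

Section \ref{sec:pre} fixes the notation.
The proof of the theorem occupies Section \ref{sec:adj} and Subsection \ref{ssec:spdim}.
In Subsection \ref{ssec:pdim} we treat the projective dimension with the same map, and in Section \ref{sec:app} we deduce the polarization theorem.

\section{Preliminaries}\label{sec:pre}

\subsection{Monomials and lcm-closed sets}
Throughout, $S=\KK[X_1,\dotsc,X_n]$ and $S'=\KK[Y_1,\dotsc,Y_{n'}]$ carry their fine gradings.
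The set of monomials of $S$, including $1$, is denoted by $\Mon(S)$.
We write $\ord_i(u)$ for the exponent of the $i$-th variable in a monomial $u$, and $u\vee w$ for $\lcm(u,w)$.

As in \cite{IKMlcm}, a set $G\subset\Mon(S)$ is \emph{lcm-closed} if it is finite and $g\vee h\in G$ for all $g,h\in G$.
If $G$ is nonempty, then it contains the monomial $\hat 1:=\lcm G$.
A map $\delta\colon G\to\Mon(S')$ is \emph{join-preserving} if $\delta(g\vee h)=\delta(g)\vee\delta(h)$ for all $g,h\in G$.
In this case $g\mid h$ implies $\delta(g)\mid\delta(h)$.

\subsection{Stanley decompositions}
For $u\in\Mon(S)$ and $Z\subseteq\set{X_1,\dotsc,X_n}$, the set of monomials in $u\KK[Z]$ is
\begin{equation}\label{eq:set}
C(u,Z)=\set{w\in\Mon(S) \with u\mid w,\ \ uX_j\nmid w \text{ for all } X_j\notin Z}.
\end{equation}
We call it a \emph{Stanley set} of \emph{codimension} $n-|Z|$.
Thus a Stanley set of codimension $k$ is given by fixing $k$ of the exponents and bounding the others from below.

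A \emph{Stanley decomposition} of $I/J$ expresses it, as a multigraded vector space, as a finite direct sum of free $\KK[Z]$-modules $u\KK[Z]$ with $u$ homogeneous.
The monomials in $I\setminus J$ form a basis of $I/J$ and have distinct degrees.
So a Stanley decomposition is the same as a partition of these monomials into finitely many Stanley sets.
The number $\spdim_S I/J$ is the least $k$ for which there is such a partition with all codimensions at most $k$.

\section{Adjoint maps and lcm-closed sets}\label{sec:adj}

In this section we construct the map along which we pull back.
Fix a nonempty lcm-closed set $G\subset\Mon(S)$ and a join-preserving map $\delta\colon G\to\Mon(S')$.
For $u\in\Mon(S)$ we set
\[ G_u:=\set{g\in G\with u\mid g} \qquad\text{and}\qquad \lambda(u):=\gcd\delta(G_u). \]
If $u\mid\hat 1$, then $\lambda(u)$ is a monomial.
Otherwise $G_u$ is empty and $\lambda(u)=0$, which divides no monomial.
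If $u\mid w$, then $G_u\supseteq G_w$ and hence $\lambda(u)\mid\lambda(w)$.

Let $V\subseteq\Mon(S')$ be the set of multiples of $\lambda(1)=\gcd\delta(G)$. We define
\[ \phi\colon V\to\Mon(S),\qquad \phi(v):=\lcm\set{u\in\Mon(S)\with \lambda(u)\mid v}. \]
This makes sense, as the set on the right contains $1$ and consists of divisors of $\hat 1$.

\begin{proposition}\label{prop:adjoint}
The maps $\lambda$ and $\phi$ satisfy:
\begin{enumerate}
\item $\lambda(g)=\delta(g)$ for all $g\in G$.
\item $\lambda(u\vee w)=\lambda(u)\vee\lambda(w)$ for all monomials $u,w$ dividing $\hat 1$.
\item For all $u\in\Mon(S)$ and $v\in V$,
\begin{equation}\label{eq:adjoint}
u\mid\phi(v) \iff \lambda(u)\mid v.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $g\in G_g$, and $\delta(g)\mid\delta(h)$ for every $h\in G_g$.

(2) Since $G$ is lcm-closed, $G_{u\vee w}=\set{g\vee h\with g\in G_u,\ h\in G_w}$; for the inclusion $\subseteq$ take $g=h$. Therefore
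\[ \lambda(u\vee w)=\gcd\set{\delta(g)\vee\delta(h)\with g\in G_u,\ h\in G_w}=\lambda(u)\vee\lambda(w). \]
On the exponents of any one variable, the last equality is the identity
\[ \min_{g,h}\max(a_g,b_h)=\max(\min_g a_g,\min_h b_h). \]

(3) If $\lambda(u)\mid v$, then $u\mid\phi(v)$ by the definition of $\phi$.
For the converse, (2) shows that $\lambda(\phi(v))$ is an lcm of divisors of $v$.
So $u\mid\phi(v)$ gives $\lambda(u)\mid\lambda(\phi(v))\mid v$.
\end{proof}

\section{Invariants and join-preserving maps}

\subsection{Stanley projective dimension and join-preserving maps}\label{ssec:spdim}
We now come to the main theorem.

\begin{theorem}[{\cite[Theorem 4.5]{IKMlcm}}]\label{thm:main}
Let $G\subset\Mon(S)$ and $G'\subset\Mon(S')$ be lcm-closed, and let $\delta\colon G\to G'$ be surjective and join-preserving.
Let $H\subset G$ and $H':=\delta(H)$, and suppose that $\gen{H}\subsetneq\gen{G}$ and $\gen{H'}\subsetneq\gen{G'}$. Then
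\[ \spdim_S\gen{G}/\gen{H}\geq\spdim_{S'}\gen{G'}/\gen{H'}. \]
\end{theorem}

In \cite{IKMlcm} the hypothesis is a join-preserving surjection $G\cup\set{\hat 0}\to G'\cup\set{\hat 0}$ with $\delta^{-1}(\hat 0)=\set{\hat 0}$, where $\hat 0$ is an added least element.
These maps are exactly our maps, extended by $\hat 0\mapsto\hat 0$.
It is also assumed there that $H$ and $H'$ are lcm-closed, which we do not need.

The proof requires one lemma.

\begin{lemma}\label{lem:split}
Let $c_0,\dotsc,c_k\in\Mon(S')\cup\set{0}$. Then
\[ W:=\set{v\in\Mon(S')\with c_0\mid v,\ \ c_j\nmid v\text{ for }1\leq j\leq k} \]
is a finite, possibly empty, disjoint union of Stanley sets of codimension at most $k$.
\end{lemma}
\begin{proof}
If $c_0=0$ then $W$ is empty, and any other $c_j=0$ can be dropped. So assume that all $c_j$ are monomials.
For $v\in W$ and $1\leq j\leq k$, let $i_j$ be the least index $i$ with $\ord_i(v)<\ord_i(c_j)$, and let $t_j:=\ord_{i_j}(v)$.
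We partition $W$ according to the list $(i_1,t_1,\dotsc,i_k,t_k)$.
Only finitely many lists occur, since $t_j<\ord_{i_j}(c_j)$.
The class belonging to such a list consists of all monomials $v$ with
\[ c_0\mid v,\qquad \ord_i(v)\geq\ord_i(c_j)\ \text{ for } i<i_j,\qquad \ord_{i_j}(v)=t_j \qquad (1\leq j\leq k). \]
These conditions fix at most $k$ exponents and bound the others from below.
Hence the class is a Stanley set of codimension at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P$ and $P'$ be the sets of monomials in $\gen{G}\setminus\gen{H}$ and in $\gen{G'}\setminus\gen{H'}$.
Take $\lambda$, $V$ and $\phi$ as in Section \ref{sec:adj}, and note that $P'\subseteq V$.
For $g\in G$ and $v\in V$, Proposition \ref{prop:adjoint} shows that $g\mid\phi(v)$ if and only if $\delta(g)\mid v$.
As $\delta(G)=G'$ and $\delta(H)=H'$, we get
\[ P'=\phi^{-1}(P). \]

Let $k:=\spdim_S\gen{G}/\gen{H}$, and partition $P$ into finitely many Stanley sets $C(u,Z)$ of codimension at most $k$.
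Then $P'$ is the disjoint union of their preimages. By \eqref{eq:set} and \eqref{eq:adjoint},
\[ \phi^{-1}(C(u,Z))=\set{v\in\Mon(S')\with \lambda(u)\mid v,\ \ \lambda(uX_j)\nmid v\text{ for all }X_j\notin Z}. \]
Here the condition $v\in V$ is automatic, because $\lambda(1)\mid\lambda(u)$.
At most $k$ variables lie outside $Z$, so Lemma \ref{lem:split} splits each preimage into finitely many Stanley sets of codimension at most $k$.
Thus $\spdim_{S'}\gen{G'}/\gen{H'}\leq k$.
\end{proof}

\begin{remark}
The more obvious map $v\mapsto\lcm\set{g\in G\with\delta(g)\mid v}$, defined on the monomials of $\gen{G'}$, also pulls $P$ back to $P'$.
However, it is only guaranteed to satisfy \eqref{eq:adjoint} for $u\in G$, and the monomials $u$ and $uX_j$ in \eqref{eq:set} need not lie in $G$.
This is the reason for extending $\delta$ first.
\end{remark}

\subsection{Projective dimension and join-preserving maps}\label{ssec:pdim}
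The homological companion of Theorem \ref{thm:main} extends \cite[Theorem 3.3]{GPW}.
A proof by Taylor resolutions is sketched in \cite{IKMlcm}.
We obtain it from the same map $\phi$, using the pullback of modules along an order-preserving map, a construction due to Brun and Fl{\o}ystad \cite{BF}.

\begin{theorem}[{\cite[Theorem 4.9]{IKMlcm}}]\label{thm:pdim}
In the situation of Theorem \ref{thm:main}, we also have
\[ \pdim_S\gen{G}/\gen{H}\geq\pdim_{S'}\gen{G'}/\gen{H'}. \]
\end{theorem}
\begin{proof}
We index multidegrees by monomials.
For an $\NN^n$-graded $S$-module $M$, put $(\phi^*M)_v:=M_{\phi(v)}$ for $v\in V$, and $(\phi^*M)_v:=0$ otherwise.
If $v\in V$ and $t\in\Mon(S')$, then $tv\in V$ and $\phi(v)\mid\phi(tv)$.
We let $t$ act from $(\phi^*M)_v$ to $(\phi^*M)_{tv}$ as multiplication by $\phi(tv)/\phi(v)$.
This makes $\phi^*$ a functor to $\NN^{n'}$-graded $S'$-modules. It is exact, since it is defined degree by degree.

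We identify $\phi^*S$ with the ideal $\gen{\lambda(1)}\subseteq S'$ by sending the basis element $\phi(v)$ of $(\phi^*S)_v$ to $v$.
By \eqref{eq:adjoint}, this identifies $\phi^*\gen{A}$ with $\gen{\lambda(A)}$ for every set $A\subseteq\Mon(S)$.
Taking $A=G$ and $A=H$, we get $\phi^*(\gen{G}/\gen{H})\cong\gen{G'}/\gen{H'}$.
Taking $A=\set{u}$, we see that the free module $\gen{u}$ is sent to $\gen{\lambda(u)}$, which is free or zero.
Each term of the minimal $\NN^n$-graded free resolution of $\gen{G}/\gen{H}$ is a finite direct sum of modules $\gen{u}$.
So $\phi^*$ turns it into a free resolution of $\gen{G'}/\gen{H'}$ of at most the same length.
\end{proof}

\section{Application to polarization}\label{sec:app}

The polarization of a monomial is
\[ p(X_1^{a_1}\dotsm X_n^{a_n}):=\prod_{j=1}^n\prod_{l=1}^{a_j}X_{j,l}. \]
For monomial ideals $J\subsetneq I\subseteq S$, let $J^p$ and $I^p$ be generated by the polarizations of their minimal generators, in a polynomial ring $S^p$ containing the necessary variables.
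Since polarization played no role above, we get a new proof of the main result of \cite{IKMpol}.

\begin{corollary}
We have $\spdim_S I/J=\spdim_{S^p}I^p/J^p$, and likewise for the projective dimension.
\end{corollary}
\begin{proof}
Let $H$ be the set of minimal generators of $J$.
Let $G$ be the smallest lcm-closed set containing $H$ and the minimal generators of $I$.
The map $p$ is injective and preserves lcms, so $p\colon G\to p(G)$ and its inverse are both join-preserving.
Moreover, $\gen{p(G)}=I^p$ and $\gen{p(H)}=J^p$. These two ideals differ, because $p(h)\mid p(g)$ implies $h\mid g$.
Now apply Theorems \ref{thm:main} and \ref{thm:pdim} in both directions.
\end{proof}

\begin{remark}
If $G$ is the set of all divisors of a monomial and $\delta=p$, then $\phi$ is the map $\eta$ with which Yanagawa \cite[Section 4]{Y} defines the polarization functor.
So $\phi^*$ generalizes that functor to arbitrary join-preserving maps.
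\end{remark}

\end{document}
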